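\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\baselineskip=17pt

\title[Universal reflexive spaces]{Universal reflexive spaces \\ of bounded Szlenk index using \\ ordinal clocks and interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the following theorem of Causey. For every $\alpha<\omega_1$, some reflexive space $W$ with a basis and with $Sz(W),Sz(W^*)\leq\omega^{\alpha+1}$ contains an isomorphic copy of every separable, reflexive space $X$ with $Sz(X),Sz(X^*)\leq\omega^\alpha$.
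\end{abstract}

\maketitle

\section{Introduction}

Szlenk \cite{Sz} introduced his index to show that no separable, reflexive space contains all the others. Universal spaces do exist once the indices of the space and of its dual are bounded. For $\alpha<\omega_1$, write
$$\mathcal{C}_\alpha=\{X: X\text{ separable and reflexive},\ Sz(X),Sz(X^*)\leq\omega^\alpha\}.$$
Odell, Schlumprecht, and Zs\'ak \cite{OSZ2} found a member of $\mathcal{C}_{\alpha+1}$ which is universal for $\mathcal{C}_\alpha$ when $\alpha$ has the form $\beta\omega$, and Causey \cite{Ca2} did so for all $\alpha$. The analogues for spaces with separable dual are in \cite{FOSZ,Ca1}, and optimality is treated in \cite{Ca3}. Descriptive set theory, combined with tree spaces and interpolation, also produces universal reflexive spaces \cite{DF,Ku}, but without this bound on their indices.

Causey's proof draws on the tree estimates of \cite{Ca1} and on the embedding theorems of \cite{OSZ1}, which in turn rest on Zippin's theorem \cite{Z}. It uses repeated averages to compute the Szlenk index of generalized Baernstein spaces, and \cite{JRZ} to obtain a basis. Schlumprecht \cite{Schl} later embedded each separable, reflexive space into a reflexive space with a basis and the same two indices. His construction is the closest to ours, but it treats one space at a time, and its index computation again goes through Schreier families. The proof below uses none of these results. Beyond elementary functional analysis and ordinal arithmetic, it needs only the existence of a Markushevich basis.

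We keep track of the Szlenk index by non-increasing sequences of ordinals, which we call clocks. In Section 2 we fix a universal sequence space $c_{00}(\mathbf{D})$. In Section 3 we use clocks to single out a set $K$ of vectors and a set $L$ of functionals, depending only on $\alpha$. They give a large norm $|\cdot|_K$ and a small norm $|\cdot|_L^*$. Section 4 translates between clocks and the Szlenk index, and Section 5 completes the proofs. The first step places every member of $\mathcal{C}_\alpha$ where the two norms are equivalent.

\begin{theorem}\label{embed}
If $X\in\mathcal{C}_\alpha$ is infinite dimensional, there is a linear map $T$ from a dense subspace of $X$ into $c_{00}(\mathbf{D})$ such that
$$\tfrac1{32}\|x\|\leq|Tx|_L^*\leq|Tx|_K\leq2\|x\|.$$
\end{theorem}

The main point is that a Markushevich basis, suitably blocked, has uniformly bounded substitutes for its partial sum projections. They are nonlinear, but they are local. The second step is to interpolate between the two norms.

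\begin{theorem}\label{space}
There is a norm on $c_{00}(\mathbf{D})$ with $\frac12|\cdot|_L^*\leq\|\cdot\|_W\leq2|\cdot|_K$ whose completion $W$ has a basis and belongs to $\mathcal{C}_{\alpha+1}$.
\end{theorem}

Here the set $K$ controls $Sz(W^*)$ and the set $L$ controls $Sz(W)$, by one and the same averaging argument. Together the two steps give the main theorem of \cite{Ca2}.

\begin{theorem}[Causey]\label{main}
For every $\alpha<\omega_1$, some $W\in\mathcal{C}_{\alpha+1}$ with a basis contains an isomorphic copy of every member of $\mathcal{C}_\alpha$.
\end{theorem}

The intermediate results of \cite{Ca2} on Baernstein tree and block estimates are bypassed rather than reproved.

Several ingredients have earlier sources. Lemma \ref{universal} is the construction of Pe\l czy\'nski \cite{Pe} and Schechtman \cite{Sche}, also used in \cite{Ca2}. Lemma \ref{average} is a combinatorial counterpart of the known estimates for the Szlenk index of convex hulls (see \cite[Theorem C]{Schl} and \cite{LPR}). The norm of $W$ is the Lions--Peetre $(\frac12,2)$ interpolation norm \cite{LP}, used in the spirit of \cite{DFJP}. For Szlenk indices in factorization theorems, see \cite{Br,CN}. Proposition \ref{toclocks} is a variant of the passage from Szlenk derivations to compact families in \cite{AJO,OSZ2}. The blocking of a Markushevich basis and the use of overlapping windows in Section 5 come from \cite{Schl}, where functionals are approximated by functionals with gaps. Lemma \ref{partial} replaces that approximation by an exact decomposition.

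\section{Definitions and Notation}

We work with real scalars. For complex scalars, ``rational'' in the proof of Lemma \ref{universal} should refer to $\mathbb{Q}+i\mathbb{Q}$. An \emph{interval} is a finite, possibly empty, set $(m,n]\subset\N$, where $0\leq m\leq n$. The closed unit ball of $X$ is $B_X$.

For a sequence $\mathbf{d}=(d_n)$ of positive integers, $c_{00}(\mathbf{d})$ is the space of finitely supported sequences $z=(z_n)_{n\geq1}$ with $z_n\in\R^{d_n}$. The vectors supported on $\{n\}$ form the $n$th \emph{block}. We write $\|z\|_\infty$ for the largest modulus of a coordinate, $\langle z,g\rangle=\sum_n z_n\cdot g_n$ for the usual pairing, and $P_I$ for restriction to an interval $I$.

A norm on $c_{00}(\mathbf{d})$ is \emph{bimonotone} if every $P_I$ is contractive. Its dual norm is
$$\|g\|^*=\sup\{|\langle z,g\rangle|:\|z\|\leq1\},\qquad g\in c_{00}(\mathbf{d}).$$
If $g$ is supported in $I$, only vectors $z$ supported in $I$ are needed in this supremum. Hence $\|\cdot\|^*$ is a bimonotone norm, and $\|\cdot\|^{**}=\|\cdot\|$. If $Z$ is the completion under $\|\cdot\|$, the completion under $\|\cdot\|^*$ is a closed subspace of $Z^*$, denoted $Z^{(*)}$.

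A \emph{shrinking Markushevich basis} of $X$ is a biorthogonal system $(e_i,e_i^*)_{i\geq1}$ such that $\spn\{e_i\}$ is dense in $X$ and $\spn\{e_i^*\}$ is dense in $X^*$. Every infinite dimensional separable space has a biorthogonal system with $\spn\{e_i\}$ dense and $(e_i^*)$ total \cite[Proposition 1.f.3]{LT}. In a reflexive space, such a system is a shrinking Markushevich basis.

We write $\oplus$ for the natural (Hessenberg) sum of ordinals. It is strictly increasing in each variable, and $\beta\oplus\gamma<\omega^\alpha$ whenever $\beta,\gamma<\omega^\alpha$.

\begin{lemma}\label{universal}
There are a sequence $\mathbf{D}=(D_n)$ and a bimonotone norm $\|\cdot\|_U$ on $c_{00}(\mathbf{D})$ with the following properties.
\begin{enumerate}[\upshape(i)]
\item On each block, $\|\cdot\|_\infty\leq\|\cdot\|_U\leq2\|\cdot\|_\infty$.
\item Let $\|\cdot\|$ be a bimonotone norm on some $c_{00}(\mathbf{d})$ which equals $\|\cdot\|_\infty$ on each block, and let $(q_k)\subset\N$. Then there are $p_1<p_2<\ldots$ with $p_k\geq q_k$ and $D_{p_k}=d_k$ such that the map $S:c_{00}(\mathbf{d})\to c_{00}(\mathbf{D})$ which moves the $k$th block to position $p_k$ satisfies
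$$\|Sz\|_U\leq2\|z\|,\qquad\|Sg\|_U^*\leq\|g\|^*.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Call a norm on $\R^d$ rational if it is the maximum of the moduli of finitely many linear forms with rational coefficients. These norms approximate any given norm within any ratio greater than $1$. Consider all finite sequences $t=(\nu_1,\ldots,\nu_k)$ such that, for some $d_1,\ldots,d_k$ and each $i$,
\begin{itemize}
\item $\nu_i$ is a rational norm on $\R^{d_1}\times\cdots\times\R^{d_i}$,
\item $\nu_i\leq\nu_{i-1}$ on the first $i-1$ factors, if $i>1$,
\item $\|\cdot\|_\infty\leq\nu_i\leq2\|\cdot\|_\infty$ on the last factor.
\end{itemize}
Put $\nu_t=\nu_k$. Enumerate these sequences without repetition as $t_1,t_2,\ldots$, and let $D_n$ be the last dimension $d_k$ of $t_n$. If the initial segments of $t$ are $t_{n_1},\ldots,t_{n_k}$, in order of length, write $u|t=(u_{n_1},\ldots,u_{n_k})$ for $u\in c_{00}(\mathbf{D})$. Define
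$$\|u\|_U=\sup_{t,I}\nu_t\bigl((P_Iu)|t\bigr).$$
If $u$ lies in the $n$th block, then $u|t=0$ unless $t$ extends $t_n$, so the supremum equals $\nu_{t_n}(u|t_n)$. This gives (i), and shows that $\|\cdot\|_U$ is a bimonotone norm.

For (ii), choose rational norms $\nu_k$ on the first $k$ blocks of $c_{00}(\mathbf{d})$ with
$$\bigl(1+\tfrac1{k+1}\bigr)\|\cdot\|\leq\nu_k\leq\bigl(1+\tfrac1k\bigr)\|\cdot\|.$$
Then $(\nu_1,\ldots,\nu_k)=t_{p_k}$ for some $p_k$. There are infinitely many choices at each step, so we can arrange that $(p_k)$ increases and $p_k\geq q_k$. If $t$ agrees with $(\nu_1,\nu_2,\ldots)$ in exactly its first $k$ terms, then $(Sz)|t=(z_1,\ldots,z_k,0,\ldots,0)$, and so $\nu_t((Sz)|t)\leq2\|P_{(0,k]}z\|\leq2\|z\|$. Each $P_IS$ equals $SP_J$ for an interval $J$, and therefore $\|Sz\|_U\leq2\|z\|$. Finally, if $g$ is supported in $(0,k]$, then
$$|\langle u,Sg\rangle|=|\langle u|t_{p_k},g\rangle|\leq\nu_k(u|t_{p_k})\|g\|^*\leq\|u\|_U\|g\|^*.\qedhere$$
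\end{proof}

\section{Clocks, Tame Sets and Interpolation Spaces}

A \emph{clock} is a non-increasing sequence $c=(c(n))_{n\geq0}$ of ordinals. It \emph{rests} on the interval $(m,n]$ if $c(m)=c(n)$. A set $\mathcal{F}$ of clocks is a \emph{$\xi$-family} if, for each $n$, the set $\{c(n):c\in\mathcal{F}\}$ is a finite subset of $[0,\omega^\xi)$. Every clock is eventually constant, so a $\xi$-family is countable.

The first lemma says that clocks can be averaged.

\begin{lemma}\label{average}
For every $\xi$-family $\mathcal{F}$ and $\delta>0$, there is a $\xi$-family $\mathcal{G}$ with the following property. For each probability measure $\mu$ on $\mathcal{F}$ there is $\bar c\in\mathcal{G}$ such that, whenever $\bar c$ rests on an interval $I$,
$$\mu\{c:c\text{ does not rest on }I\}\leq\delta.$$
\end{lemma}

\begin{proof}
We use induction on $\xi$. If $\xi=0$, the only clock available is $0$. If $\xi$ is a limit ordinal, then $\mathcal{F}$ is an $\eta$-family for some $\eta<\xi$, because $c(0)$ takes finitely many values.

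Let $\xi=\eta+1$. For $c\in\mathcal{F}$, write $c(n)=\omega^\eta a_c(n)+b_c(n)$ with $b_c(n)<\omega^\eta$. The integers $a_c(n)$ are non-increasing in $n$ and bounded by some $N$ independent of $c$. For $s\geq0$, define a clock $c^s$ by
$$c^s(n)=\begin{cases}b_c(s)&\text{if }n\leq s,\\ b_c(n)&\text{if }n>s\text{ and }a_c(n)=a_c(s),\\ 0&\text{otherwise.}\end{cases}$$
Then $\{c^s:c\in\mathcal{F}\}$ is an $\eta$-family. Let $\mathcal{G}^s$ be the $\eta$-family which the inductive hypothesis gives for it and for $\delta/2$.

Given $\mu$, let $\bar c^s\in\mathcal{G}^s$ correspond to the image of $\mu$ under $c\mapsto c^s$. Put
$$q(n)=\Bigl\lfloor\frac2\delta\int a_c(n)\,d\mu(c)\Bigr\rfloor,\qquad s(n)=\min\{s:q(s)=q(n)\},$$
$$\bar c(n)=\omega^\eta q(n)+\bar c^{\,s(n)}(n).$$
This is a clock, since $q$ is non-increasing and $s(n)$ changes only when $q$ drops. Since $q(n)\leq2N/\delta$ and $s(n)\leq n$, the clocks obtained from all $\mu$ form a $\xi$-family $\mathcal{G}$.

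Suppose that $\bar c$ rests on $I=(m,n]$, and put $s=s(m)$. Then $q(s)=q(n)$ and $\bar c^s$ rests on $I$. The first fact gives $\int(a_c(s)-a_c(n))\,d\mu<\delta/2$, so $a_c(s)=a_c(n)$ off a set of measure less than $\delta/2$. By the second, $c^s$ rests on $I$ off a set of measure at most $\delta/2$. Every $c$ outside both sets rests on $I$.
\end{proof}

Now fix $\alpha<\omega_1$, and finite sets $\Lambda_0\subset\Lambda_1\subset\ldots$ with union $[0,\omega^\alpha)$. For $j\in\N$, let $\mathcal{T}_j$ be the set of all clocks such that
$$c(n)\in\Lambda_n\cup[\omega^\alpha,\omega^\alpha+j+2]\quad\text{for all }n.$$
This is an $(\alpha+1)$-family. We call $M\subset c_{00}(\mathbf{D})$ \emph{tame} if $P_IM\subset M$ for every interval $I$ and, for each $z\in M$ and $j\in\N$, there is $c\in\mathcal{T}_j$ such that
\begin{equation}\label{tame}
P_Iz\in j^{-1}M\quad\text{whenever $c$ rests on }I.
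\end{equation}
Unions and scalar multiples of tame sets are tame. So is any ball about $0$ in the $n$th block, by means of the clock which drops from $\omega^\alpha+1$ to $\omega^\alpha$ at time $n$.

Let $K$ be the largest tame subset of $\{z:\|z\|_U\leq1\}$, and let $L$ be the largest tame subset of $\{g:\|g\|_U^*\leq1\}$. Both sets are balanced, and they contain the respective unit balls of all the blocks. The Minkowski functionals $|\cdot|_K$ and $|\cdot|_L$ of their convex hulls are therefore bimonotone norms, and
\begin{equation}\label{order}
|\cdot|_L^*\leq\|\cdot\|_U\leq|\cdot|_K,\quad\text{with equality on each block.}
\end{equation}
For $i\in\mathbb{Z}$ and $z\in c_{00}(\mathbf{D})$, define
$$\|z\|_i^2=\min_{z=u+v}\bigl(4^{-i}|u|_K^2+4^i(|v|_L^*)^2\bigr),\qquad\|z\|_W^2=\sum_{i\in\mathbb{Z}}\|z\|_i^2.$$
The minimum exists because $u$ and $v$ may be restricted to an interval supporting $z$. By \eqref{order}, $\|z\|_i\leq2^{-|i|}|z|_K$ and $\|z\|_0\geq\frac12|z|_L^*$. Thus $\|\cdot\|_W$ is a bimonotone norm with
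\begin{equation}\label{between}
\tfrac12|\cdot|_L^*\leq\|\cdot\|_W\leq2|\cdot|_K.
\end{equation}

We call a bimonotone norm \emph{$\xi$-controlled} if for every $\eps>0$ there is a $\xi$-family $\mathcal{G}$ with the following property. For each finitely supported $w$ with $\|w\|\leq1$ there is $c\in\mathcal{G}$ such that
\begin{equation}\label{control}
\|P_Iw\|\leq\eps\quad\text{whenever $c$ rests on }I.
\end{equation}

\begin{lemma}\label{controlled}
Both $\|\cdot\|_W$ and $\|\cdot\|_W^*$ are $(\alpha+1)$-controlled.
\end{lemma}

\begin{proof}
Let the pair $(\|\cdot\|,M)$ be either $(\|\cdot\|_W,K)$ or $(\|\cdot\|_W^*,L)$, and let $\|w\|\leq1$. We first find vectors $(y_i)_{i\in\mathbb{Z}}$ with $\sum_i|y_i|_M^2\leq1$ and
\begin{equation}\label{shift}
\|P_Iw\|^2\leq4^{-s}+4^s\sum_i|P_Iy_i|_M^2\quad\text{for all $I$ and all }s\in\N.
\end{equation}
In the first case, let $w=u_i+v_i$ attain the minimum defining $\|w\|_i$. Then
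$$\|P_Iw\|_W^2=\sum_i\|P_Iw\|_{i-s}^2\leq\sum_i\bigl(4^{s-i}|P_Iu_i|_K^2+4^{i-s}(|v_i|_L^*)^2\bigr),$$
and we take $y_i=2^{-i}u_i$.

In the second case, note that $(\|g\|_i^*)^2=4^i(|g|_K^*)^2+4^{-i}|g|_L^2$. Let $V$ be the space of vectors supported in a fixed interval containing the support of $w$. The diagonal map embeds $(V,\|\cdot\|_W)$ isometrically into the $\ell_2$ sum of the spaces $(V,\|\cdot\|_i)$. By the Hahn--Banach theorem, $w=\sum_ig_i$ with $g_i\in V$ and $\sum_i(\|g_i\|_i^*)^2\leq1$. The Cauchy--Schwarz inequality gives
$$(\|P_Iw\|_W^*)^2\leq\sum_i(\|P_Ig_i\|_{i-s}^*)^2\leq\sum_i\bigl(4^{i-s}(|g_i|_K^*)^2+4^{s-i}|P_Ig_i|_L^2\bigr),$$
and we take $y_i=2^{-i}g_i$. This proves \eqref{shift}.

Write $y_i=2|y_i|_M\int y\,d\mu_i(y)$, where $\mu_i$ is a finitely supported probability measure on $M$. Let $\mu$ be the measure $\sum_i|y_i|_M^2\,\mu_i$, made into a probability by adding mass at $0$. Since $|P_Iy_i|_M^2\leq|y_i|_M|P_Iy_i|_M$, inequality \eqref{shift} yields
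$$\|P_Iw\|^2\leq4^{-s}+2\cdot4^s\int|P_Iy|_M\,d\mu(y).$$

Fix $s$ and put $j=16^s$. Let $\mathcal{G}$ be given by Lemma \ref{average} for $\mathcal{T}_j$ and $\delta=1/j$. It does not depend on $w$. Assign to each $y\in M$ a clock as in \eqref{tame}, and let $\bar c\in\mathcal{G}$ correspond to the image of $\mu$ under this assignment. If $\bar c$ rests on $I$, then $|P_Iy|_M\leq1/j$ off a set of measure at most $1/j$, while $|P_Iy|_M\leq1$ everywhere. The integral is then at most $2/j$, and $\|P_Iw\|^2\leq5\cdot4^{-s}$. As $s$ is arbitrary, this finishes the proof.
\end{proof}

\section{Ordinal Indices}

Let $H$ be a $w^*$-compact subset of a dual space, and let $\eps>0$. The set $s_\eps(H)$ is obtained from $H$ by removing all relatively $w^*$-open subsets of diameter at most $\eps$. Its iterates are $s_\eps^0(H)=H$ and $s_\eps^{\beta+1}(H)=s_\eps(s_\eps^\beta(H))$, with intersections at limit ordinals. The \emph{Szlenk index} $Sz(X)$ is the least ordinal $\beta$ such that $s_\eps^\beta(B_{X^*})=\varnothing$ for all $\eps>0$.

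The next two propositions pass from clocks to the Szlenk index and back.

\begin{proposition}\label{fromclocks}
Let $Z$ be the completion of $c_{00}(\mathbf{d})$ under a bimonotone norm whose dual norm is $\xi$-controlled. Then $Z^*=Z^{(*)}$ and $Sz(Z)\leq\omega^\xi$.
\end{proposition}

\begin{proof}
Fix $\eps>0$ and a corresponding $\xi$-family $\mathcal{G}$. Replacing $\mathcal{G}$ by its closure in the product of the finite discrete sets $\{c(n):c\in\mathcal{G}\}$, we may assume that it is compact. Give $B_{Z^*}$ the $w^*$ topology, which is compact and metrizable. Say that $c\in\mathcal{G}$ is a clock \emph{for} $f\in B_{Z^*}$ if \eqref{control} holds with $w=f$. The pairs $(f,c)$ so related form a compact set. The finitely supported functionals are dense in $B_{Z^*}$, so every $f\in B_{Z^*}$ has a clock.

If $c$ is a clock for $f$ and is constant from time $m$ on, then
\begin{equation}\label{tail}
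\|f-P_{(0,m]}f\|\leq\liminf_n\|P_{(m,n]}f\|\leq\eps.
\end{equation}
Since $\eps$ is arbitrary, $Z^*=Z^{(*)}$.

Let $H_\beta$ be the set of $f\in B_{Z^*}$ which have a clock with all values at least $\beta$. Then $H_0=B_{Z^*}$ and $H_{\omega^\xi}=\varnothing$. By compactness, each $H_\beta$ is closed, and $H_\lambda=\bigcap_{\beta<\lambda}H_\beta$ for limit ordinals $\lambda$. It therefore suffices to show that $s_{6\eps}(H_\beta)\subset H_{\beta+1}$.

Let $f\in s_{6\eps}(H_\beta)$. Choose $f_i\in H_\beta$ with $f_i\to f$ and $\|f_i-f\|>3\eps$, and clocks $c_i\geq\beta$ for $f_i$. Passing to a subsequence, we may assume that $c_i\to c$, so that $c$ is a clock for $f$. Let $c$ be constant from time $m$ on. For large $i$ we have $c_i(m)=c(m)$ and $\|P_{(0,m]}(f_i-f)\|<\eps$. By \eqref{tail}, $\|f_i-P_{(0,m]}f_i\|>\eps$, so $c_i$ is not constant from time $m$ on. Hence $c(m)=c_i(m)>\beta$, and $f\in H_{\beta+1}$.
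\end{proof}

Given a shrinking Markushevich basis $(e_i,e_i^*)$ of $X$, write $\|f\|_I$ for the norm of the restriction of $f\in X^*$ to $\spn\{e_i:i\in I\}$.

\begin{proposition}\label{toclocks}
Let $X$ have a shrinking Markushevich basis, let $Sz(X)\leq\omega^\alpha$, and let $\eps>0$. There are an $\alpha$-family $\{r_f:f\in B_{X^*}\}$ and integers $\varphi(m)$, $m\geq0$, with the following property. If $r_f$ rests on $(m,n]$, then $\|f\|_I<\eps$ for every interval $I\subset(\varphi(m),n]$.
\end{proposition}

\begin{proof}
Write $B^\beta=s_{\eps/2}^\beta(B_{X^*})$. For $f\in B_{X^*}$ and $n\geq0$, let $C_n(f)$ be the set of $g\in B_{X^*}$ such that
$$\|g\|_I\geq\eps\quad\text{for every interval }I\subset(0,n]\text{ with }\|f\|_I\geq\eps.$$
These sets are $w^*$-compact, contain $f$, and decrease with $n$. For fixed $n$ there are only finitely many of them. By compactness, there is a largest $\beta$ such that $C_n(f)$ meets $B^\beta$, and $\beta<\omega^\alpha$. Call this ordinal $r_f(n)$. The clocks $r_f$ form an $\alpha$-family.

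Fix $m$ and $f$, and let $\beta=r_f(m)$. The compact set $C=C_m(f)\cap B^\beta$ misses $B^{\beta+1}$, so it is covered by finitely many sets of diameter at most $\eps/2$. Hence there is $\varphi(m)$ such that every $g\in C$ is at distance less than $\eps$ from $\spn\{e_i^*:i\leq\varphi(m)\}$. Only finitely many sets $C$ occur for a given $m$, so $\varphi(m)$ can be chosen independently of $f$.

If $r_f$ rests on $(m,n]$, then some $g\in C$ belongs to $C_n(f)$. For $I\subset(\varphi(m),n]$ we have $\|g\|_I<\eps$, and therefore $\|f\|_I<\eps$.
\end{proof}

\section{Main Theorems}

We begin with the nonlinear partial sums. Let $(e_i,e_i^*)$ be a shrinking Markushevich basis of $X$. Given $0=n_0<n_1<\ldots$, put
$$E_k=\spn\{e_i:n_{k-1}<i\leq n_k\},\qquad F_k=\spn\{e_i^*:n_{k-1}<i\leq n_k\},$$
and let $E_0=\{0\}$, $E_I=\sum_{k\in I}E_k$ and $F_I=\sum_{k\in I}F_k$. The unit spheres of $E_{[1,k]}$ and $F_{[1,k]}$ are compact, and both spans are dense. So, given $n_k$, every sufficiently large $n_{k+1}$ satisfies
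\begin{equation}\label{norming}
\begin{aligned}
\|x\|&\leq2\|x|_{F_{[1,k+1]}}\|&&\text{for all }x\in E_{[1,k]},\\
\|f\|&\leq2\|f|_{E_{[1,k+1]}}\|&&\text{for all }f\in F_{[1,k]}.
\end{aligned}
\end{equation}

\begin{lemma}\label{partial}
If \eqref{norming} holds for all $k$, there are positively homogeneous maps $f\mapsto f_k$ from $X^*$ to $F_k+F_{k+1}$, $k\geq1$, such that
\begin{enumerate}[\upshape(i)]
\item $f_k$ depends only on the restriction of $f$ to $E_{k-1}+E_k$,
\item $\|\sum_{k\in I}f_k\|\leq16\|f\|$ for every interval $I$,
\item $\sum_{k\leq N}f_k$ agrees with $f$ on $E_{[1,N]}$ for every $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q_kf=\sum_{i\leq n_k}f(e_i)e_i^*$. If $f$ vanishes on $E_k$, then $Q_kf$ lies in $F_{[1,k-1]}$ and agrees with $f$ on $E_{[1,k]}$. The second line of \eqref{norming} then gives
\begin{equation}\label{gap}
\|Q_kf\|\leq2\|f\|\quad\text{whenever }f|_{E_k}=0.
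\end{equation}
By the first line of \eqref{norming} and the Hahn--Banach theorem, each $\phi\in E_k^*$ has an extension $h_k(\phi)\in F_{[1,k+1]}$ of norm at most $2\|\phi\|$. Choose these extensions on the unit sphere of $E_k^*$, and extend the choice by positive homogeneity.

For $f\in X^*$, put $R_0f=0$ and, with $h=h_k(f|_{E_k})$,
$$R_kf=h+Q_k(f-h)=Q_kf+(h-Q_kh).$$
Since $f-h$ vanishes on $E_k$, the first expression and \eqref{gap} give $\|R_kf\|\leq2\|f\|+6\|f\|=8\|f\|$. In the second expression, $h-Q_kh$ lies in $F_{k+1}$ and depends only on $f|_{E_k}$. Hence $f_k=R_kf-R_{k-1}f$ has all the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{embed}]
Fix a shrinking Markushevich basis of $X$. For each $j\in\N$, apply Proposition \ref{toclocks} with $\eps=1/j$ to $X$, and also to $X^*$ with the basis $(e_i^*,e_i)$. This gives clocks $r_f^j$ for $f\in B_{X^*}$ and $r_x^j$ for $x\in B_X$. Let $\varphi_j$ be the maximum of the two functions $\varphi$. Choose $(n_k)$ so that \eqref{norming} holds and
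\begin{equation}\label{fast}
n_{k+1}\geq\varphi_j(n_k)\quad\text{for }1\leq j\leq k.
\end{equation}

\emph{Step 1: coordinates.} Choose $u_{k,1},\ldots,u_{k,d_k}$ in the unit ball of $F_k+F_{k+1}$ whose convex hull contains the ball of radius $\frac12$ of that space. For $x\in X$, put $\Phi_kx=(u_{k,i}(x))_i\in\R^{d_k}$. For $f\in X^*$, choose $\Psi_kf\in\R^{d_k}$, as a positively homogeneous function of $f_k$, so that
$$\sum_i(\Psi_kf)_i\,u_{k,i}=f_k,\qquad\sum_i|(\Psi_kf)_i|\leq2\|f_k\|\leq32\|f\|.$$
For an interval $I$, let $\Phi_Ix$ and $\Psi_If$ be the vectors of $c_{00}(\mathbf{d})$ with these entries for $k\in I$ and zeros elsewhere. Then
\begin{equation}\label{pair}
\langle\Phi_Ix,\Psi_Jf\rangle=\sum_{k\in I\cap J}f_k(x).
\end{equation}
With $I$ ranging over all intervals, define
$$K_X=\{\Phi_Ix:x\in B_X\},\qquad L_X=\{\Psi_If:f\in B_{X^*}\},$$
$$\|z\|=\max\Bigl\{\|z\|_\infty,\ \tfrac1{32}\sup_{g\in L_X}|\langle z,g\rangle|\Bigr\}.$$
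Both sets are invariant under each $P_I$. The norm is bimonotone and equals $\|\cdot\|_\infty$ on each block. By \eqref{pair} and Lemma \ref{partial}(ii),
\begin{equation}\label{bounds}
\|z\|\leq1\text{ for }z\in K_X,\qquad\|g\|^*\leq32\text{ for }g\in L_X.
\end{equation}

\emph{Step 2: clocks.} Fix $j$ and $f\in B_{X^*}$, and write $r=r_f^j$. Define a clock by
$$c(k)=\begin{cases}\omega^\alpha+(j+2-k)&\text{if }k<j+2,\\ r(n_{k-2})\oplus r(n_{k-1})\oplus r(n_k)\oplus r(n_{k+1})&\text{if }k\geq j+2.\end{cases}$$
The values in the second line are less than $\omega^\alpha$. Suppose that $c$ rests on $J=(a,b]$, where $a<b$. Then $a\geq j+2$, and $r(n_{a+i})=r(n_{b+i})$ for $-2\leq i\leq1$. So $r$ rests on $(n_{a-2},n_{b+1}]$. By \eqref{fast} and Proposition \ref{toclocks}, the restriction of $f$ to $E_{[a,b+1]}$ has norm less than $1/j$. Choose $f'\in B_{X^*}$ which agrees with $jf$ on this subspace. Lemma \ref{partial}(i) gives, for every $I$,
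\begin{equation}\label{tameL}
P_J\Psi_If=j^{-1}\Psi_{I\cap J}f'\in j^{-1}L_X.
\end{equation}
For $x\in B_X$, define $c$ in the same way from $r=r_x^j$. If $c$ rests on $J=(a,b]$, the same argument and reflexivity give $x'\in B_X$ which agrees with $jx$ on $F_{[a,b+1]}$. Since $\Phi_kx$ depends only on the restriction of $x$ to $F_k+F_{k+1}$,
\begin{equation}\label{tameK}
P_J\Phi_Ix=j^{-1}\Phi_{I\cap J}x'\in j^{-1}K_X.
\end{equation}

\emph{Step 3: placement.} For fixed $k$, the values $c(k)<\omega^\alpha$ of all the clocks in Step 2 come from $j\leq k-2$, so they form a finite set. Choose $q_k$ so that $\Lambda_{q_k}$ contains this set. Apply Lemma \ref{universal} to $\|\cdot\|$ and $(q_k)$ to obtain $(p_k)$ and $S$, and put $p_0=0$. For a clock $c$ from Step 2, set
$$\tilde c(n)=c(k)\quad\text{for }p_k\leq n<p_{k+1}.$$
Then $\tilde c\in\mathcal{T}_j$. If $p_a\leq m<p_{a+1}$ and $p_b\leq n<p_{b+1}$, then $P_{(m,n]}S=SP_{(a,b]}$, and $\tilde c$ rests on $(m,n]$ exactly when $c$ rests on $(a,b]$. By \eqref{tameL} and \eqref{tameK}, the sets $SL_X$ and $SK_X$ are tame. Now \eqref{bounds}, Lemma \ref{universal}, and the maximality of $K$ and $L$ give
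$$\tfrac12SK_X\subset K,\qquad\tfrac1{32}SL_X\subset L.$$

For $x\in E_{[1,N]}$, put $Tx=S\Phi_{[1,N]}x$. This does not depend on $N$, because $\Phi_kx=0$ for $k>N$. So $T$ is a linear map on $\spn\{e_i\}$. The first inclusion gives $|Tx|_K\leq2\|x\|$. The second, with \eqref{pair} and Lemma \ref{partial}(iii), gives
$$32|Tx|_L^*\geq\sup_{f\in B_{X^*}}|\langle\Phi_{[1,N]}x,\Psi_{[1,N]}f\rangle|=\sup_{f\in B_{X^*}}|f(x)|=\|x\|.$$
The remaining inequality is \eqref{order}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{space}]
Let $W$ be the completion of $c_{00}(\mathbf{D})$ under the norm $\|\cdot\|_W$ of Section 3, which satisfies \eqref{between}. By Lemma \ref{controlled}, Proposition \ref{fromclocks} applies to both $W$ and $W^{(*)}$. Thus $W^*=W^{(*)}$ and $(W^{(*)})^*=W$ under the canonical pairing, so $W$ is reflexive. Moreover, $Sz(W),Sz(W^*)\leq\omega^{\alpha+1}$.

By \eqref{order}, \eqref{between} and Lemma \ref{universal}(i), we have $\frac12\|\cdot\|_\infty\leq\|\cdot\|_W\leq4\|\cdot\|_\infty$ on each block. Since $\|\cdot\|_W$ is bimonotone, the unit vectors, listed block by block, form a basis of $W$ with constant at most $9$.
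\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $W$ from Theorem \ref{space}. It is infinite dimensional, so it contains an isomorphic copy of every finite dimensional space. If $X\in\mathcal{C}_\alpha$ is infinite dimensional, the map of Theorem \ref{embed} satisfies
$$\tfrac1{64}\|x\|\leq\|Tx\|_W\leq4\|x\|$$
on a dense subspace. It therefore extends to an isomorphic embedding of $X$ into $W$.
\end{proof}

\begin{remark}
In fact $Sz(W)=Sz(W^*)=\omega^{\alpha+1}$. The Szlenk index of a space with separable dual is a power of $\omega$ \cite[Theorems 3.22, 4.2]{AJO}, so it suffices to show that both indices exceed $\omega^\alpha$.

Lemma \ref{universal}, applied to the $\ell_1$ norm with all $d_k=1$, gives an infinite set $A$ of positions such that $\|1_F\|_U^*\leq1$ for all finite $F\subset A$. For $\beta\leq\omega^\alpha$, let $M_\beta$ consist of those $1_F$ for which some $c\in\mathcal{T}_1$ has all values at least $\beta$ and satisfies $c(n)<c(n-1)$ for all $n\in F$. The set $M_0$ is tame, so $M_0\subset L\subset2B_{W^*}$. If $1_F\in M_\beta$ and $\gamma<\beta$, then $1_{F\cup\{p\}}\in M_\gamma$ for all large $p\in A$, as we see by lowering the clock to $\gamma$ from time $p$ on. These functionals converge weak$^*$ to $1_F$ and stay at distance at least $\frac14$ from it. By induction, $\frac12M_\beta\subset s_{1/10}^\beta(B_{W^*})$. Since $0\in M_{\omega^\alpha}$, we obtain $Sz(W)>\omega^\alpha$.

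Starting from the supremum norm instead, we get $\frac12M_0\subset K\subset2B_W$, and the same induction gives $Sz(W^*)>\omega^\alpha$.
\end{remark}

\end{document}
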